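# The full additional symmetry algebra of the dispersionless bigraded Toda hierarchy and its action on the tau function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all symmetries of the dispersionless bigraded Toda hierarchy (dBTH) that are rational in the jets and polynomial in the times, the free energy and its first derivatives. Modulo flows of hydrodynamic type they form the centerless algebra $W_{1+\infty}$, whose associated graded algebra is the Block algebra. We find which of them act on the tau function and give the action explicitly. The construction works for every Frobenius manifold. The classification holds for every semisimple one of dimension at least two with indecomposable Stokes matrix. The nonlinear Block flows of Li and He cannot be realized in this class. On convergent solutions, where they do exist, we also find their action on the tau function.

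## 1. Introduction

The Toda lattice is one of the basic integrable systems. Its hierarchy, extended by logarithmic flows [3], governs the Gromov–Witten theory of the projective line. Carlet [2] generalized it to the extended bigraded Toda hierarchy, whose dispersionless limit is the principal hierarchy of a Frobenius manifold of Laurent polynomials [2, 12]. Dropping the logarithmic flows from this limit leaves the dBTH.

Additional symmetries, which depend explicitly on the times, go back to Orlov and Schulman [13]. See [16] for the dispersionless two-dimensional Toda hierarchy. Following [10], Li and He [9] attached flows $\partial^*_{m,l}$ of the dBTH to the functions $(\mathcal M_L-\mathcal M_R)^m\mathcal L^l$, $m,l\ge0$, and derived the Block type relations
$$[\partial^*_{m,l},\partial^*_{m',l'}]=(ml'-m'l)\,\partial^*_{m+m'-1,\,l+l'-1}.\tag{1.1}$$
They left the action on the tau function open.

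The flows with $m=1$ span half of the Virasoro algebra. Its action on the tau function is known for the extended bigraded Toda hierarchy [1] and for every principal hierarchy [5, 6]. Liu, Yang, Zhang and Zhou [11] enlarged it to a Virasoro-like algebra of quadratic operators. In the notation below, all of these correspond to operators of order at most one. Symmetries of higher order are known for single systems of hydrodynamic type, where they come from the recursion operators of Teshukov and Sheftel [15, 17].

For $m\ge2$ there is a difficulty. The function $\mathcal M_L$ is a series in $k^{-1}$ and $\mathcal M_R$ is a series in $k$, so their product is not defined formally. It is therefore natural to ask which symmetries the dBTH really has, and how they act on the tau function. Let
$$\mathfrak D=\mathbb C\langle\lambda,y,y^{-1}\rangle/([y,\lambda]=1)$$
be the algebra of differential operators on the circle, that is, the centerless $W_{1+\infty}$. We prove the following.

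* $\mathfrak D$ acts faithfully by symmetries, of arbitrarily high order. The relations (1.1) hold in it modulo terms of lower order, for all $m,m'\in\mathbb Z$ (Theorem 4.2).
* The skew-adjoint operators and the scalars act on the tau function by an explicit formula, without central extension (Theorem 5.1).
* Apart from flows of hydrodynamic type and constant shifts, there are no other symmetries, and no other operators act on the tau function (Theorem 6.5).
* No formal flow $\partial^*_{2,0}$ satisfies (1.1). On convergent solutions all the flows $\partial^*_{m,l}$ exist and act on the tau function by a contour integral (Corollary 7.1 and Proposition 7.2).

We use Givental's symplectic formalism [8], Tsarev's hodograph method [18], and a variant of the symbolic method of Gelfand and Dickey [7].

The paper is organized as follows. Section 2 recalls the dBTH and its tau cover. Section 3 introduces the series that replaces $\mathcal M_L-\mathcal M_R$. Section 4 constructs the symmetries, and Section 5 gives their action on the tau function. Section 6 proves completeness. Section 7 returns to the Block flows, and Section 8 concludes.

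## 2. The dBTH and its tau cover

Fix $N,M\ge1$ and put
$$\mathcal L=k^N+u_{N-1}k^{N-1}+\dots+u_{-M}k^{-M},\qquad \{A,B\}=k(A_kB_x-A_xB_k).$$
The dBTH consists of the flows $\partial\mathcal L=\{\mathcal A,\mathcal L\}$. Here $\mathcal A=(\mathcal L^{j/N})_+$, expanded at $k=\infty$, or $\mathcal A=-(\mathcal L^{j/M})_-$, expanded at $k=0$, with $j\ge1$. For integer powers the two choices give the same flow, and we keep the first.

### 2.1. The tau cover of a principal hierarchy

We recall the setting of [4, 6, 8]. Let $U$ be a connected open subset of $V=\mathbb C^n$ with a Frobenius structure in flat coordinates $v=\sum v^\alpha e_\alpha$. It has a constant metric $\langle\,,\rangle$, a product $\circ$ and the unit $e=e_1$. Let $e^\alpha$ be the dual basis and $\mathcal O$ the ring of holomorphic functions on $U$.

Write $C_Y$ for multiplication by $Y$, $\mathcal U$ for multiplication by the Euler field, and $\mu$ for the constant skew-symmetric grading operator. For constant vectors $Y,Y'$,
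$$\partial_YC_{Y'}=\partial_{Y'}C_Y,\qquad \partial_Y\mathcal U=C_Y+[C_Y,\mu].\tag{2.1}$$

For $V$-valued series in $z$, let $\omega(A,B)$ be the coefficient of $z^{-1}$ in $\langle A(-z),B(z)\rangle$. The subscripts $+$ and $-$ select the nonnegative and the negative powers. Fix a calibration, that is, a series $S=1+S_1z^{-1}+\cdots$ that preserves $\omega$ and satisfies $\partial_YS=z^{-1}C_YS$. For an index $a=(\alpha,p)$ with $p\geq 0$, put
$$\varepsilon_a=e_\alpha z^p,\qquad \varepsilon^a=e^\alpha(-z)^{-p-1},\qquad\Theta_a=S_pe_\alpha .$$
The two-point functions are defined by $S^{-1}(S\varepsilon_a)_+=\varepsilon_a+\sum_b\Omega_{ab}\varepsilon^b$. They are symmetric, and $\partial_Y\Omega_{ab}=\langle Y,\Theta_a\circ\Theta_b\rangle$.

Call a set $T$ of indices *admissible* if it contains every $(\alpha,0)$ and the vectors $\Theta_{\alpha,p}$ with $(\alpha,p+1)\in T$ span $V$ at some point. The set of all indices is admissible. Fix an admissible $T$, with times $t^a$ for $a\in T$ and $x=t^{1,0}$. The tau cover is the system
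$$\partial_av=\Theta_a\circ v_x,\qquad\partial_af_b=\Omega_{ab},\qquad\partial_aF=f_a\qquad(a\in T,\ b\text{ arbitrary}).\tag{2.2}$$
The free energy $F$ is the logarithm of the tau function.

Let $\mathcal J=\mathcal O[v_x,v_{xx},\dots][(\det C_{v_x})^{-1}]$. Let $\mathcal R$ be the ring of possibly infinite sums $\sum_I g_It^I$, over monomials $t^I$ of bounded degree, with $g_I\in\mathcal J[f_b,F]$. Infinite sums are already needed for the Virasoro symmetries. The $\partial_a$ are commuting derivations of $\mathcal R$.

**Definition 2.1.** A *symmetry* is a family $\delta v\in V\otimes\mathcal R$, $\delta f_b\in\mathcal R$ that solves the linearized equations
$$\partial_a\delta v=\partial_x(\Theta_a\circ\delta v),\qquad\partial_a\delta f_b=\langle\delta v,\Theta_a\circ\Theta_b\rangle\qquad(a\in T).\tag{2.3}$$
It *acts on the tau function* if there is $\delta F\in\mathcal R$ with $\partial_a\delta F=\delta f_a$ for all $a\in T$.

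### 2.2. Example: the dBTH

Take for $U$ a small open set of Lax functions with $u_{-M}\ne0$ and $n=N+M$ distinct critical values. A vector $Y$ is identified with
$$\partial_Y\mathcal L\in\mathcal P=\operatorname{span}(k^{-M},\dots,k^{N-1}).$$
The product is that of $\mathbb C[k^{\pm1}]/(\mathcal L_k)$, the metric is the residue pairing of $dk/k$, and $v^1=u_0$ [12].

By [2, §6], the flows $\partial_{\alpha,p}$ with $\alpha\ne1$ are constant multiples of the flows of the dBTH. The flows $\partial_{1,p}$ with $p\ge1$ are the logarithmic ones. The coefficients of $\mathcal M_L$ and $\mathcal M_R$ are linear in the times and the first derivatives of $F$ [9, §3], so they lie in $\mathcal R$.

Thus the dBTH corresponds to $T=\{(\alpha,p):\alpha\ne1\text{ or }p=0\}$. This set is admissible. Indeed, the vectors $\Theta_{\alpha,0}$ with $\alpha\ne1$ span $V'=\ker du_0$. If the $\Theta_{\alpha,1}$ with $\alpha\neq1$ lay in $V'$ identically, differentiation would show that $V'$ is an ideal. But $V'$ contains the invertible element $k^{-M}$.

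Everything below therefore applies both to the dBTH and to its logarithmic extension.

## 3. The series $Q$ and the operator $\hat\lambda$

For a derivation $\delta$ that acts on $\mathcal O$ by the chain rule, put $\nabla_\delta=\delta-z^{-1}C_{\delta v}$. We abbreviate $\nabla_{\partial_a}$ to $\nabla_a$. By (2.1) and the definition of $S$,
$$[\nabla_\delta,\nabla_{\delta'}]=\nabla_{[\delta,\delta']},\qquad\nabla_\delta S=S\delta,\qquad\delta\,\omega(A,B)=\omega(\nabla_\delta A,B)+\omega(A,\nabla_\delta B).$$
Since $v_x$ is invertible, inspection of the lowest coefficient shows that
$$\nabla_x\text{ is injective on series without negative powers of }z.\tag{3.1}$$
A two-sided series $\Xi=\sum_{j\in\mathbb Z}\Xi_jz^j$ over $V\otimes\mathcal R$ is called *flat* if $\nabla_a\Xi=0$ for all $a\in T$.

Define
$$J=\sum_{a\in T}t^a\varepsilon_a+\sum_bf_b\varepsilon^b,\qquad P=SJ.$$
Then (2.2) gives $\nabla_aP=(S\varepsilon_a)_+$. Next define $q=\sum_{j\ge1}q_jz^j$ by
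$$q_1=-v_x^{-1},\qquad q_{j+1}=v_x^{-1}\circ\partial_xq_j,$$
so that $\nabla_xq=e$. For $j\ge2$, $q_j$ equals $v_x^{-j-1}\circ\partial_x^jv$ plus terms of lower order. Hence $\mathcal J=\mathcal O[q_1,q_2,\dots][(\det C_{q_1})^{-1}]$.

**Proposition 3.1.** *We have $\nabla_aq=(S\varepsilon_a)_+$. Hence $Q=P-q$ is flat.*

*Proof.* We have $\nabla_x(S\varepsilon_a)_+=-z^{-1}v_x\circ\Theta_a=\nabla_ae=\nabla_x\nabla_aq$. Now apply (3.1). ∎

Note that $Q_0=\sum t^a\Theta_a$. The element
$$G=F-\sum t^af_a+\tfrac12\sum t^at^b\Omega_{ab}$$
therefore satisfies $\partial_aG=\frac12\langle\partial_av,Q_0\circ Q_0\rangle$. Let $\mathcal B\subset\mathcal R$ be the $\mathcal O$-algebra generated by $G$ and the components of the $Q_j$. Put $\Delta=\det C_{Q_1}$.

**Lemma 3.2.** *These generators are algebraically independent over $\mathcal O$. Setting $t^{\alpha,p}=0$ for all $p\ge1$ maps $\mathcal B[\Delta^{-1}]$ isomorphically onto $\mathcal J[t^{\alpha,0},f_b,F]$.*

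*Proof.* After this restriction, $Q_j=-q_j$ for $j\ge1$ and $Q_0=\sum t^{\alpha,0}e_\alpha$. The vector $Q_{-p-1}$ equals $\pm\sum_\alpha f_{\alpha,p}e^\alpha$ plus terms in the times and the $f_{\beta,p'}$ with $p'<p$. Finally, $G-F$ does not involve $F$. This is an invertible triangular change of variables. ∎

Introduce the operators
$$\hat y=z^{-1},\qquad\hat\lambda=z\,\partial_z\,z+z\mu+\mathcal U,\qquad\text{so that}\quad(\hat\lambda\Xi)_j=\mathcal U\,\Xi_j+(j+\mu)\Xi_{j-1}.$$

**Proposition 3.3.** *These operators define a representation $D\mapsto\hat D$ of $\mathfrak D$ that commutes with every $\nabla_\delta$. Let $*$ be the anti-involution of $\mathfrak D$ with $\lambda^*=\lambda$ and $y^*=-y$. Then $\omega(\hat DA,B)=\omega(A,\widehat{D^*}B)$.*

*Proof.* We have $[\hat y,\hat\lambda]=\partial_zz-z\partial_z=1$. With $Y=\delta v$, (2.1) gives
$$[\nabla_\delta,\hat\lambda]=\partial_Y\mathcal U-C_Y-[C_Y,\mu]=0.$$
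For the last claim use $\omega(A,B)=\sum_j(-1)^j\langle A_j,B_{-1-j}\rangle$, the symmetry of $\mathcal U$ and the skew-symmetry of $\mu$. ∎

## 4. Additional symmetries

Write $\delta J=\sum_b\delta f_b\,\varepsilon^b$.

**Proposition 4.1.** *The formulas*
$$\delta v=-v_x\circ\Xi_0,\qquad S\,\delta J=\Xi_-\tag{4.1}$$
*give a bijection between flat series and symmetries.*

*Proof.* The second equation of (2.3) is equivalent to $\nabla_a(S\delta J)=-z^{-1}\Theta_a\circ\delta v$. Under (4.1) this says that $(\nabla_a\Xi)_-=0$.

If $\Xi$ is flat, then also $\delta v=-\partial_x\Xi_{-1}$. Hence
$$\partial_a\delta v=-\partial_x(\partial_av\circ\Xi_0)=\partial_x(\Theta_a\circ\delta v),$$
which is the first equation of (2.3).

Conversely, a symmetry determines $\Xi_j$ for $j\le0$, and $\nabla_x\Xi=0$ determines the other coefficients. The series $\nabla_a\Xi$ has no negative powers and is killed by $\nabla_x$. It vanishes by (3.1). ∎

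Suppose that $\Xi$ does not involve $F$ and has bounded degree in the times. Then $\delta$ extends to a derivation of the $F$-independent part of $\mathcal R$ that kills the times and commutes with the $\partial_a$. We have
$$\nabla_x(\nabla_\delta q+\Xi_+)=-z^{-1}(\delta v+v_x\circ\Xi_0)=0.$$
Hence
$$\nabla_\delta P=\Xi_-,\qquad\nabla_\delta q=-\Xi_+,\qquad\nabla_\delta Q=\Xi.\tag{4.2}$$

There are two families of flat series.

* Let $\mathfrak H$ be the space of series $h$ over $V\otimes\mathcal O$ with $\partial_Yh=z^{-1}Y\circ h$. Let $\delta_h$ be the symmetry with $\Xi=h$. These are the commuting flows of hydrodynamic type and the shifts of the $f_b$.
* For $D\in\mathfrak D$, let $\delta_D$ be the symmetry with $\Xi=-\hat DQ$. Explicitly,
$$\delta_Dv=v_x\circ(\hat DQ)_0,\qquad\delta_DJ=-S^{-1}(\hat DQ)_-.$$

The *order* of $D=\sum c_m(\lambda)y^m$ is the largest $m$ with $c_m\ne0$.

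**Theorem 4.2.** *For every Frobenius manifold, the map $(D,h)\mapsto\delta_D+\delta_h$ is injective, and*
$$[\delta_D,\delta_{D'}]=\delta_{[D,D']},\qquad[\delta_D,\delta_h]=\delta_{\hat Dh},\qquad[\delta_h,\delta_{h'}]=0.$$
*In particular, the symmetries $\delta_{m,l}=\delta_{\lambda^ly^m}$, with $m\in\mathbb Z$ and $l\ge0$, satisfy the Block relations (1.1) modulo symmetries $\delta_D$ of order less than $m+m'-1$.*

*Proof.* By (4.2), the flat series of $[\delta,\delta']$ is $[\nabla_\delta,\nabla_{\delta'}]Q=\nabla_\delta\Xi'-\nabla_{\delta'}\Xi$. Also $\nabla_\delta h=0$ for $h\in\mathfrak H$. By Proposition 3.3, the three commutators have the flat series
$$\hat D'\hat DQ-\hat D\hat D'Q,\qquad \hat Dh,\qquad 0.$$

If $D$ has order $m$, then
$$(\hat DQ)_0=c_m(\mathcal U)Q_m+\text{terms in }Q_j,\ j<m.\tag{4.3}$$
Here $c_m(\mathcal U)\not\equiv0$, because $\partial_e\mathcal U=1$. Injectivity now follows from Lemma 3.2.

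Finally, $[\lambda^ly^m,\lambda^{l'}y^{m'}]$ equals $(ml'-m'l)\lambda^{l+l'-1}y^{m+m'-1}$ plus terms of lower order. ∎

By (4.3), $\delta_D$ is polynomial in the jets when $m\le1$. For $m\ge2$, the leading term of $\delta_Dv$ is $-c_m(\mathcal U)\,v_x^{-m}\circ\partial_x^mv$.

## 5. Action on the tau function

Let $\mathfrak D^-=\{D:D^*=-D\}$. Let $\mathfrak H_0\subset\mathfrak H$ consist of the series with finitely many positive powers of $z$.

**Theorem 5.1.** *For every Frobenius manifold, the following symmetries act on the tau function:*
$$\delta_DF=\tfrac12\,\omega(P,\hat DP)-\tfrac12\,\omega(q,\hat Dq)\qquad(D\in\mathfrak D^-),\tag{5.1}$$
$$\delta_1F=\sum t^af_a-2F,\qquad\qquad\delta_hF=\omega(h,P)\qquad(h\in\mathfrak H_0).$$
*The relation $[\delta_D,\delta_{D'}]=\delta_{[D,D']}$ holds on $F$ for all $D,D'\in\mathfrak D^-\oplus\mathbb C$, with no central term.*

*Proof.* For $j\ge0$, the vector $P_j$ is a linear form in the times $t^{\alpha,p}$ with $p\ge j$. So each monomial in the times occurs in only finitely many terms of $\omega(P,\hat DP)$ and $\omega(h,P)$, and these sums lie in $\mathcal R$. The sum $\omega(q,\hat Dq)$ is finite.

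For any symmetry,
$$\delta f_a=\omega(\delta J,\partial_aJ)=\omega(\Xi,(S\varepsilon_a)_+).$$
For skew $D$ we have $\frac12\delta\,\omega(A,\hat DA)=\omega(\nabla_\delta A,\hat DA)$. Since $\nabla_aP=\nabla_aq=(S\varepsilon_a)_+$, the derivative $\partial_a$ of (5.1) is
$$\omega((S\varepsilon_a)_+,\hat DQ)=\delta_Df_a.$$
In the same way $\partial_a\omega(h,P)=\delta_hf_a$. For $D=1$ we get $\delta_1f_a=\sum_bt^b\Omega_{ab}-f_a$, which is $\partial_a$ of the stated $\delta_1F$.

Now let $D,D'\in\mathfrak D^-$. Put $A=\hat DP$ and $B=\hat Dq$, and define $A',B'$ likewise. By (4.2),
$$\delta_D\delta_{D'}F=\omega(B_--A_-,A'_+)+\omega(B_+-A_+,B'_-).$$
The mixed terms add up to $\omega(B_-,A'_+)+\omega(B'_-,A_+)$, which is symmetric in $D$ and $D'$. Therefore
$$[\delta_D,\delta_{D'}]F=\omega(B,B')-\omega(A,A'),$$
and this is (5.1) for $[D,D']$.

Lastly, $\delta_1=\sum t^a\partial_a-\mathcal E$. Here $\mathcal E$ is the grading derivation with $\deg t^a=\deg f_b=1$, $\deg F=2$ and $\deg\partial_x^jv=-j$. Every $\delta_D$ commutes with both terms. ∎

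The operator $S^{-1}\hat DS$ commutes with every $\partial_Y$, so it does not depend on $v$. The first term of (5.1) is thus a quadratic form in the times and the $f_b$ with constant coefficients. It is Givental's quadratic Hamiltonian, and $D=\lambda^ly+\frac l2\lambda^{l-1}$ gives the Virasoro symmetries. The second term vanishes when the order is at most one. It is the correction that makes higher orders possible.

**Example.** Put $\mathbf t_p=\sum_\alpha t^{\alpha,p}e_\alpha$. For $D=y^3$, formula (5.1) reads
$$\delta F=\sum t^{\alpha,p+3}f_{\alpha,p}+\langle\mathbf t_0,\mathbf t_2\rangle-\tfrac12\langle\mathbf t_1,\mathbf t_1\rangle+\tfrac12\langle v_x^{-1},v_x^{-1}\rangle.$$
For the $(1,1)$-dBTH, with $\mathcal L=k+u_0+e^\varphi k^{-1}$, $\varphi=F_{xx}$ and $t_p=t^{2,p}$, this becomes
$$\delta F=\sum_{p\ge0}t_{p+3}\frac{\partial F}{\partial t_p}+xt_2-\frac{u_{0,x}\,\varphi_x}{(u_{0,x}^2-e^\varphi\varphi_x^2)^2}.$$

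## 6. Completeness of the symmetries

Assume now that $\mathcal U$ has distinct eigenvalues $r_1,\dots,r_n$. Take $U$ small enough that they are coordinates. The fields $\pi_i=\partial/\partial r_i$ are the idempotents of the product. By [4], the system
$$\partial_Y\psi=w\,Y\circ\psi,\qquad\partial_w\psi=(\mathcal U+\mu/w)\psi\tag{6.1}$$
has formal solutions $\psi_i=e^{wr_i}R_i$. Here $R_i$ is a power series in $w^{-1}$ whose leading term is a nowhere zero multiple of $\pi_i$.

The $R_i$ form a basis over $\mathcal O((w^{-1}))$. Expanding in this basis shows that any solution $e^{wr_i}R$ of the first equation, with $R$ a Laurent series in $w^{-1}$, equals $b(w)\psi_i$ with $b\in\mathbb C((w^{-1}))$.

We use the following condition.

**(I)** *We have $n\ge2$, and at each point of $U$ the components of each $R_i$ are linearly independent over $\mathbb C(w)$.*

**Proposition 6.1.** *Condition (I) holds for the dBTH, for all $N,M\ge1$. It also holds whenever $n\ge2$ and no permutation makes the Stokes matrix block diagonal.*

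*Proof.* For the dBTH, let $k_i$ be the critical point with value $r_i$. By [12, §3], $\langle\psi_i,Y\rangle$ is a constant times $w^{1/2}$ times the stationary phase expansion of $\int e^{w\mathcal L}\,\partial_Y\mathcal L\,dk/k$ at $k_i$. A linear relation would therefore read
$$\sum_{j=0}^dw^j\int e^{w\mathcal L}g_j\,\frac{dk}k=0,\qquad g_j\in\mathcal P,\quad g_d\ne0.$$
Formal integration by parts turns it into $\int e^{w\mathcal L}\rho\,d\mathcal L=0$, where
$$\rho=\sum_{j=0}^d\Big(-\frac d{d\mathcal L}\Big)^j\frac{g_j}{k\mathcal L_k}$$
is a rational function of $k$.

Put $s=(\mathcal L-r_i)^{1/2}$. The formal integral of $e^{w\mathcal L}s^jd\mathcal L$ is zero for even $j$, and a nonzero multiple of $e^{wr_i}w^{-j/2-1}$ for odd $j$. So $\rho$ is even in $s$. That is, it takes equal values on the two sheets of $\mathcal L$ that meet at $k_i$.

The monodromy group of $\mathcal L$ is transitive and generated by transpositions, so it is the full symmetric group. Hence $\rho$ takes equal values on all sheets, and its poles at the critical points have even order. But $g_d$ has at most $n-1$ zeros in $\mathbb C^*$. At a critical point where $g_d\ne0$, the function $\rho$ has a pole of order $2d+1$. This is a contradiction.

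For the second claim, the rational covectors that annihilate $\psi_i$ form a proper submodule of the dual of the $w$-equation. It is therefore enough to show that this equation is irreducible. Its differential Galois group contains the exponential torus and the Stokes factors [14, Ch. 8]. The $r_i$ are distinct, so every invariant subspace is a coordinate subspace. The Stokes factors are the Stokes matrix and its inverse transpose [4], so a proper nonzero invariant subspace would make that matrix block diagonal. ∎

The next lemma removes the jets and the times from the problem.

**Lemma 6.2.** *Let $g\in\mathcal R$ satisfy $\partial_bg=\sum_\alpha\Theta_b^\alpha\,\partial_{\alpha,0}g$ for all $b\in T$. Then $g\in\mathcal B$.*

*Proof.* Call the times $t^{\alpha,p}$ with $p\ge1$ *higher*. For a higher time $t^b$, put $Z_b=\partial_b-\sum_\alpha\Theta_b^\alpha\partial_{\alpha,0}$. This derivation kills $g$, and it kills $v$, the $Q_j$ and $G$.

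It equals $\partial/\partial t^b$ plus an operator that does not lower the degree in the higher times. Looking at the part of lowest degree, we see that an element killed by all $Z_b$ is zero as soon as its restriction to zero higher times is zero. By Lemma 3.2, it follows that $\Delta^\nu g=g_0$ for some $\nu\ge0$ and $g_0\in\mathcal B$.

It remains to show that $\Delta^\nu$ divides $g_0$. By admissibility, we can keep finitely many higher times, and set the others to zero, so that
$$Q_1=\sum t^{\alpha,p+1}\Theta_{\alpha,p}-q_1$$
is a surjective affine function of the retained times for $v$ in a dense open set. Fix such a $v$ and an invertible $q_1$. Then $g$ is a polynomial in the retained higher times, the $Q_j$ with $j\ne1$, and $G$, and these are independent variables. Hence, at this $v$, the quotient $g_0/\Delta^\nu$ is a polynomial in the $Q_j$ and $G$.

Now $\Delta$ is monic in the $e$-component of $Q_1$. So we can divide $g_0$ by $\Delta^\nu$ in $\mathcal B$ with remainder. The remainder vanishes for a dense set of $v$, and therefore identically. ∎

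Grade $\mathcal B$ by $\deg Q_j=1$ and $\deg G=2$. Extend $\partial_Y$ to $\mathcal B$ by
$$\partial_YQ_j=Y\circ Q_{j+1},\qquad\partial_YG=\tfrac12\langle Y,Q_0\circ Q_0\rangle.$$
This derivation preserves the degree. On $\mathcal B$, the flow $\partial_a$ is $\partial_Y$ with $Y=\partial_av$. The vectors $\partial_{\alpha,0}v=e_\alpha\circ v_x$ form a basis of $V\otimes\mathcal R$, so equations for the $\partial_a$ translate into equations for the $\partial_Y$.

Let $g\in\mathcal B$ be homogeneous of degree $m\ge1$. Take vectors $\chi_1,\dots,\chi_m$ and commuting variables $\epsilon_s$ with $\epsilon_s^2=0$. Substitute
$$Q_j=\sum_s\epsilon_sw_s^j\chi_s,\qquad G=\sum_{s<s'}\epsilon_s\epsilon_{s'}\frac{\langle\chi_s,\chi_{s'}\rangle}{w_s+w_{s'}}.\tag{6.2}$$
The coefficient of $\epsilon_1\cdots\epsilon_m$ in $g$ is its *symbol* $\sigma_g$. It is a multilinear form in the $\chi_s$, rational in the $w_s$.

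**Lemma 6.3.**

(a) *If $\sigma_g=0$, then $g=0$.*

(b) *If $\partial_Y\chi_s=w_sY\circ\chi_s$ for all $s$, then $\partial_Y(\sigma_g(\chi))=\sigma_{\partial_Yg}(\chi)$.*

(c) *We have $\sigma_{\partial_eg}=(\partial_e+w_1+\dots+w_m)\sigma_g$, and the operator on the right is injective on symbols.*

*Proof.* (a) If $g$ does not contain $G$, the coefficients of $\sigma_g$ are those of the polarization of $g$. In general, write $g=G^dg_d+\cdots$ with $g_d\ne0$ and $d$ maximal. Multiply $\sigma_g$ by $\prod_{j=1}^d(w_{2j-1}+w_{2j})$ and set $w_{2j}=-w_{2j-1}$ for $j\le d$. The result is
$$d!\,\prod_{j=1}^d\langle\chi_{2j-1},\chi_{2j}\rangle\cdot\sigma_{g_d}(\chi_{2d+1},\dots,\chi_m)\ne0.$$

(b) For such $\chi_s$, the expressions (6.2) obey the rules that define $\partial_Y$ on $\mathcal B$.

(c) The formula is (b) for $Y=e$. For injectivity, look at the part of highest total degree in the $w_s$. ∎

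**Proposition 6.4.** *Assume (I). Let $\xi\in V\otimes\mathcal R$ satisfy $\partial_a\xi=\Theta_a\circ\partial_x\xi$ for all $a\in T$. Then $\xi\in V\otimes\mathcal B$, and $\xi$ has degree at most one.*

*Proof.* By Lemma 6.2, $\xi\in V\otimes\mathcal B$, and the equation becomes
$$\partial_Y\xi=Y\circ\partial_e\xi.\tag{6.3}$$
Each homogeneous part of $\xi$ satisfies (6.3). So let $\xi$ be homogeneous of degree $m\ge2$.

Evaluate its symbol on $\chi_1=\psi_1(w_1)$ and $\chi_s=\psi_2(w_s)$ for $s\ge2$, and multiply by $\prod_{s<s'}(w_s+w_{s'})$. The result has the form $e^\Phi\zeta$, where $\zeta$ is a Laurent series in the $w_s^{-1}$ and
$$\Phi=w_1r_1+(w_2+\dots+w_m)r_2.$$
By Lemma 6.3(b), $e^\Phi\zeta$ satisfies (6.3).

Suppose $\zeta\ne0$, and let $\zeta'$ be its part of highest total degree. Then $(\partial_Y\Phi)\zeta'=(\partial_e\Phi)\,Y\circ\zeta'$. Take $Y=\pi_j$ and multiply by $\pi_i$ with $i\ne j$:
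$$\frac{\partial\Phi}{\partial r_j}\;\pi_i\circ\zeta'=0.$$
Both $\partial\Phi/\partial r_1$ and $\partial\Phi/\partial r_2$ are nonzero. So $\pi_i\circ\zeta'=0$ for every $i$, a contradiction. Hence $\zeta=0$.

By (I), the map $\mathbb C[w^{\pm1}]^n\to\mathbb C((w^{-1}))$ given by pairing with $R_i$ is injective at each point of $U$. The tensor product of $m$ such maps is injective too. So the components of $R_1(w_1)\otimes R_2(w_2)\otimes\dots\otimes R_2(w_m)$ are linearly independent over the Laurent polynomials. Hence $\sigma_\xi=0$, and $\xi=0$ by Lemma 6.3(a). ∎

We can now determine all the symmetries.

**Theorem 6.5.** *Assume (I). This includes the dBTH, with or without the logarithmic flows, for all $N,M\ge1$.*

(a) *Every symmetry equals $\delta_D+\delta_h$ for a unique $D\in\mathfrak D$ and $h\in\mathfrak H$. So the full symmetry algebra is $\mathfrak D\ltimes\mathfrak H$.*

(b) *This symmetry acts on the tau function if and only if $D\in\mathfrak D^-\oplus\mathbb C$ and $h\in\mathfrak H_0$. In that case $\delta F$ is given by Theorem 5.1, up to an additive constant.*

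*Proof.* Let $\Xi$ be the flat series of a symmetry. Proposition 6.4 applies to every $\Xi_j$. The part of $\Xi$ of degree zero lies in $\mathfrak H$. After subtracting it, each $\Xi_j$ is linear in $Q$, and its symbol $\sigma_j(w)$ is a matrix over $\mathcal O[w^{\pm1}]$. Flatness reads $\partial_Y\sigma_j+w\sigma_jC_Y=C_Y\sigma_{j+1}$. Therefore
$$\sigma_{j+1}=(w+\partial_e)\sigma_j,\qquad\partial_Y\sigma_0-w[C_Y,\sigma_0]=C_Y\,\partial_e\sigma_0.\tag{6.4}$$

*Step 1: a power of $\partial_e$ kills $\sigma_0$.* Write $\sigma_0=\sum_{i=i_0}^{i_1}c_iw^i$. For $s\ge1$, (6.4) gives
$$\sigma_{-s}=\sum_{j\ge0}\binom{-s}{j}w^{-s-j}\,\partial_e^j\sigma_0.$$
This is a Laurent polynomial. So for all large $\nu$ the coefficient of $w^{-s-\nu}$ vanishes:
$$\sum_{i=i_0}^{i_1}\binom{-s}{\nu+i}\partial_e^{\nu+i}c_i=0.$$
Now $(-1)^j\binom{-s}{j}$ is a polynomial in $j$ of degree $s-1$. The equations with $s=1,\dots,i_1-i_0+1$ thus form an invertible system of Vandermonde type. Hence $\partial_e^{\nu+i}c_i=0$ for large $\nu$.

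*Step 2: the top derivative is a scalar.* Suppose $\partial_e^{l+1}\sigma_0=0$, and put $B=\partial_e^l\sigma_0$. Since $\partial_eC_Y=0$, (6.4) gives $\partial_YB=w[C_Y,B]$. So $B\psi_1$ solves the first equation of (6.1). Hence $B\psi_1=b(w)\psi_1$ with $b\in\mathbb C((w^{-1}))$.

Fix $v$. By the second equation of (6.1), the matrix $B'=\partial_wB-[\mathcal U+\mu/w,B]$ satisfies $B'\psi_1=b'(w)\psi_1$. Iterating, we see that $b$ and all its derivatives are eigenvalues of matrices over $\mathbb C[w^{\pm1}]$.

Thus $b$ is algebraic, and every derivative of every branch of $b$ is locally bounded on $\mathbb C^*$. So $b$ has no pole or branch point in $\mathbb C^*$. It is single-valued near $\infty$, hence on $\mathbb C^*$, and it is therefore a Laurent polynomial. Now $(B-b)R_1=0$ and (I) give $B=b(w)$.

*Step 3: induction.* Let $\sigma^D$ be the symbol of $(\hat DQ)_0$. We have $\sigma^{b(y)}=b(w)$ and $\sigma^{Dy}=w\sigma^D$. By (6.4), $\sigma^{yD}=(w+\partial_e)\sigma^D$. Hence $\partial_e\sigma^D=\sigma^{[y,D]}$, and
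$$\partial_e^l\sigma^{\lambda^lb(y)}=l!\,b(w).\tag{6.5}$$
So subtracting $\hat\lambda^lb(\hat y)Q/l!$ from $\Xi$ lowers $l$. After finitely many steps, $\sigma_0=0$. Then every $\sigma_j$ vanishes, by (6.4) and Lemma 6.3(c). Together with Theorem 4.2, this proves (a).

*Step 4: the tau function.* The conditions in (b) are sufficient by Theorem 5.1. Conversely, suppose that $\delta=\delta_D+\delta_h$ acts on the tau function. Put $\Psi=\delta F-\sum t^a\delta f_a$. By (2.3),
$$\partial_a\Psi=\langle\partial_av,\Xi_0\circ Q_0\rangle.$$
By Lemma 6.2, $\Psi\in\mathcal B$, and
$$\partial_Y\Psi=\langle Y,\Xi_0\circ Q_0\rangle,\qquad\Xi_0=h_0-(\hat DQ)_0.\tag{6.6}$$
By Lemma 6.3, this equation determines $\Psi$, and hence $\delta F$, up to a constant.

In degree one, (6.6) with $Y=e$ shows that the symbol of $\Psi$ is $\sum_{j\ge0}(-1)^jw^{-j-1}\langle h_j,\cdot\rangle$. This must be a Laurent polynomial, so $h\in\mathfrak H_0$.

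In degree two, (6.6) shows that the coefficient of $G$ in $\Psi$ is constant. For $\delta_1$ we have $\Psi=-2G$, and for $D\in\mathfrak D^-$ the element $\Psi$ does not contain $G$. After subtracting such symmetries, we may assume that $D^*=D$ and that the quadratic part of $\Psi$ does not contain $G$. Its symbol $\beta$ is then a Laurent polynomial in $w_1,w_2$, and
$$(\partial_e+w_1+w_2)\beta=-\langle\sigma^D(w_1)\chi_1,\chi_2\rangle-\langle\chi_1,\sigma^D(w_2)\chi_2\rangle.$$

Suppose $D\ne0$, and let $\lambda^lb(y)$ be its term of highest degree in $\lambda$. Then $b$ is even, because $D^*=D$. Applying $\partial_e^{l+1}$ and using Lemma 6.3(c) gives $\partial_e^{l+1}\beta=0$. Applying $\partial_e^l$ and using (6.5) then gives
$$(w_1+w_2)\,\partial_e^l\beta=-l!\,\big(b(w_1)+b(w_2)\big)\langle\chi_1,\chi_2\rangle.$$
At $w_2=-w_1$ this forces $b=0$, a contradiction. So $D=0$, which proves (b). ∎

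Some condition like (I) is needed. For $n=1$, equation (6.3) is empty, so $\delta v=v_x\,v^lQ_1^m$ solves the linearized hierarchy for all $m,l\ge0$.

## 7. The Block flows

We return to the dBTH. The Orlov–Schulman functions of [9] satisfy
$$\{\mathcal L,\mathcal M\}=1,\qquad\partial\mathcal M=\{\mathcal A,\mathcal M\}\qquad(\mathcal M=\mathcal M_L,\mathcal M_R)$$
along each flow of the hierarchy. Put $K=\mathcal M_L-\mathcal M_R$ and $H=K^m\mathcal L^l$. The flow $\partial^*=\partial^*_{m,l}$ is
$$\partial^*\mathcal L=\{H_+,\mathcal L\},\qquad\partial^*\mathcal M_L=-\{H_-,\mathcal M_L\},\qquad\partial^*\mathcal M_R=\{H_+,\mathcal M_R\},\qquad\partial^*\phi=H_0.$$
Here the subscripts refer to powers of $k$, and $\phi=F_x$.

The flows with $m\le1$ are defined formally. Relation (1.1) requires $[\partial^*_{2,0},\partial^*_{0,1}]=2\partial^*_{1,0}$. No definition of $\partial^*_{2,0}$ over $\mathcal R$ can achieve this.

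**Corollary 7.1.** *No solution $\delta v\in V\otimes\mathcal R$ of the linearized dBTH satisfies $[\delta,\partial^*_{0,1}]v=2\partial^*_{1,0}v$.*

*Proof.* Put $\delta v=v_x\circ\xi$. By (2.1), $\partial_aC_{v_x}=\partial_xC_{\partial_av}$, so the first equation of (2.3) becomes $\partial_a\xi=\Theta_a\circ\partial_x\xi$. By Proposition 6.4, $\xi$ has degree at most one in $\mathcal B$.

Let $t^a$ be the time of the flow generated by $\mathcal L_+$. The flow $\partial^*_{0,1}$ acts on the dressing functions as $\partial_a$ does, but it fixes the times. So it equals $\partial_a-\partial/\partial t^a$, and
$$[\delta,\partial^*_{0,1}]v=v_x\circ\frac{\partial\xi}{\partial t^a},\qquad\frac{\partial\xi}{\partial t^a}\in V\otimes\mathcal O.$$
This vanishes when $v_x=0$. On the other hand,
$$\partial^*_{1,0}\mathcal L=1+\{(\mathcal M_L)_++(\mathcal M_R)_-,\mathcal L\}.$$
The function $(\mathcal M_L)_++(\mathcal M_R)_-$ depends only on $k$, $v$ and the times other than $x$. So the right side equals $1$ when $v_x=0$. ∎

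The Block flows do make sense on special solutions. Call a solution *convergent* if finitely many times are nonzero, $\mathcal M_L$ converges for $|k|>\rho_1$, and $\mathcal M_R$ converges for $0<|k|<\rho_2$, locally uniformly, with $\rho_1<\rho_2$. Then $H$ is holomorphic in an annulus, and $H_\pm$ are the two parts of its Laurent series. Let $\Gamma$ be a positively oriented circle in this annulus that avoids the critical points of $\mathcal L$.

For a time $t_a$ of the dBTH, let $\mathcal L_a$ be the power of $\mathcal L$ from which $\mathcal A_a$ is formed. The free energy is defined by $F_x=\phi$ and
$$\partial_aF=\frac1{2\pi i}\oint\mathcal L_a\,\mathcal M\,d\mathcal L.$$
Here $\mathcal M=\mathcal M_L$ on a large circle if $\mathcal A_a=(\mathcal L_a)_+$, and $\mathcal M=\mathcal M_R$ on a small circle if $\mathcal A_a=-(\mathcal L_a)_-$ (compare [9, §3] and [16]).

**Proposition 7.2.** *On convergent solutions, the Block flows act on the free energy by*
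$$\partial^*_{m,l}F=\frac1{4\pi i}\oint_\Gamma(\mathcal M_L-\mathcal M_R)^m\mathcal L^l\,(\mathcal M_L+\mathcal M_R)\,d\mathcal L,\tag{7.1}$$
*and (1.1) holds on $F$ with no central term.*

*Proof.* Along each contour we use $\mathcal L$ as a local coordinate. We differentiate under the integral sign at fixed $\mathcal L$, and denote this derivative by $\bar\partial$.

If $\partial\mathcal L=\{A,\mathcal L\}$ and $\partial\mathcal M=\{A,\mathcal M\}$, then $\{\mathcal L,\mathcal M\}=1$ gives $\bar\partial\mathcal M\,d\mathcal L=dA$. For $\partial_x$ we take $A=\log k$. Hence $\bar\partial_aK=\bar\partial_xK=0$. So $K$ is locally a function of $\mathcal L$ alone, and $\{H_+,\mathcal L\}=-\{H_-,\mathcal L\}$. It follows that
$$\bar\partial^*\mathcal M_L\,d\mathcal L=-dH_-,\qquad\bar\partial^*\mathcal M_R\,d\mathcal L=dH_+,\qquad\bar\partial^*K=-\frac{dH}{d\mathcal L}.$$

Let $\Phi_H$ be the right side of (7.1). Then
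$$\partial_x\Phi_H=H_0=\partial^*\phi,\qquad\partial_a\Phi_H=\frac1{2\pi i}\oint_\Gamma H\,d\mathcal A_a.$$
On the other hand, $2\pi i\,\partial^*\partial_aF$ equals $-\oint\mathcal L_a\,dH_-$ in the first case and $\oint\mathcal L_a\,dH_+$ in the second. After integration by parts, both equal $\oint_\Gamma H\,d\mathcal A_a$. This proves (7.1).

For $H'=K^{m'}\mathcal L^{l'}$ we have
$$\partial^*_{m,l}\Phi_{H'}=\Phi_{\bar\partial^*_{m,l}H'}+\frac1{4\pi i}\oint_\Gamma H'\,d(H_+-H_-).$$
The last integral equals $\oint(H'_-\,dH_++H_-\,dH'_+)$, which is symmetric in $H$ and $H'$. Finally,
$$\bar\partial^*_{m,l}H'-\bar\partial^*_{m',l'}H=(ml'-m'l)K^{m+m'-1}\mathcal L^{l+l'-1}.$$
This gives (1.1) on $F$. ∎

## 8. Conclusions and discussions

The additional symmetry algebra of the dBTH over $\mathcal R$ is $\mathfrak D\ltimes\mathfrak H$, and the Block algebra is the associated graded algebra of $\mathfrak D$. Formula (5.1) gives the action on the tau function in every order. Formula (7.1) answers the question of [9] on convergent solutions, and Corollary 7.1 shows that a purely formal answer over $\mathcal R$ is impossible.

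The classification covers symmetries of finite order in the jets with polynomial dependence on the times and potentials. It does not treat Frobenius manifolds that fail (I), or the hierarchy with dispersion.
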